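\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\pr{\operatorname{Prob}}
\newcommand\eqd{\overset{d}{=}}
\newcommand\wis{{\cal W}}
\newcommand\nn{{\bf n}}

\begin{document}
\title{Exact transmission delay-time statistics of localized waves
for any number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the single-mode delay time $\tau$ of a wave
transmitted through a long disordered wave guide with $N$ propagating modes.
For $N>1$ this distribution has so far been described only by a heuristic
formula. Within the isotropic random-matrix model with time-reversal symmetry,
we express $\tau$ exactly in terms of independent Gaussian, chi-square, and
Wishart variables. Large negative and large positive delays occur in the ratio
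$(N^2-1)/(4N^2-1)$, about five times the heuristic value. We also find the delay
time distribution of the dominant transmission channel in closed form, and the
exact law of the overlaps of this channel with the Wigner-Smith eigenvectors.
The solution rests on a Darboux transformation that maps the disorder ensemble
onto itself.
\end{abstract}
\maketitle

\section{Introduction}

This paper solves the problem of the transmission delay time of localized waves
in a wave guide with many modes.

The single-mode delay time $\tau_{nm}$ is the frequency derivative of the phase
of the transmission amplitude from mode $m$ to mode $n$ \cite{wigner}. Diffusion
theory gives its distribution when the length $L$ of the wave guide is below the
localization length $\xi$ \cite{tiggelen}. Microwave experiments show that the
distribution becomes strongly asymmetric when the waves are localized
\cite{chabanov}. The delay times of individual transmission channels have been
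measured as well \cite{davy}.

For $L\gg\xi$ the reflection problem is well understood. The Wigner-Smith delay
times follow the Laguerre ensemble \cite{texier,BB}, which determines the
single-mode reflection delays \cite{SBB}. Grabsch and Texier \cite{GT} traced
this ensemble to the matrix Dufresne identity of Rider and Valk\'o \cite{RV}.
Recent exact results on the multi-channel white-noise problem concern the
admittance matrix, the density of states, and the Lyapunov exponents
\cite{FLD,fyodorov,grabsch}. These quantities do not fix the transmission delay,
which also depends on how the dominant transmission channel rotates with
frequency.

The closest earlier work is that of Schomerus \cite{S}. He argued that
$\tau_{nm}=\chi_m+\chi'_n$, with independent contributions from the two ends of
the wave guide, and solved the case $N=1$. For $N>1$ he proposed the heuristic
density
\begin{equation}
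P_{\rm heur}(\chi)=\frac{Y\,e^{\arctan(\chi/Y)}}{2\sinh(\pi/2)\,(\chi^2+Y^2)},
\qquad Y=\tfrac12\gamma N(N+1),
\label{eq:heur}
\end{equation}
where $\gamma$ is the scattering time. His simulations also showed that the
dominant transmission channel is close to the channel with the longest
reflection delay. We know of no exact treatment of either question for $N>1$.

Here we answer both questions for every $N$, in the model that underlies the
Laguerre ensemble. The exact distribution of $\chi$ is given by
Eqs.~(\ref{eq:pchi}), (\ref{eq:wrho}), and (\ref{eq:main}). It implies, for
$s\to\infty$,
\begin{equation}
\pr(\tau>s)\simeq\frac{4N^2-1}{3N}\,\frac{\gamma(N+1)}{s},\qquad
\pr(\tau<-s)\simeq\frac{N^2-1}{3N}\,\frac{\gamma(N+1)}{s}.
\label{eq:tautails}
\end{equation}
The correlation between transmission and reflection is described by
Eq.~(\ref{eq:overlap}), and the intensity-weighted delay time by
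Eq.~(\ref{eq:cdf}).

Section \ref{sec:basic} defines the model. Section \ref{sec:sep} derives the
separation rule and reduces the problem to two random numbers for each end.
Section \ref{sec:dar} introduces the transformation of the disorder, which is
applied in Section \ref{sec:multi} to obtain the distributions. Three technical
steps are carried out in the Appendices.

\section{Basic concepts}
\label{sec:basic}

\subsection{Scattering formalism}

We consider scalar waves with time-reversal symmetry and without absorption. The
transmission and reflection matrices have the polar form \cite{review}
\begin{equation}
t=v^T\sqrt{\cal T}\,u,\qquad r=u^T\sqrt{1-{\cal T}}\,u .
\end{equation}
Here $u$ and $v$ are unitary, and the diagonal matrix $\cal T$ contains the
transmission eigenvalues $T_1>\dots>T_N$. A dot denotes the frequency
derivative. The single-mode and the intensity-weighted delay times are
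\begin{equation}
\tau_{nm}=\im\frac{\dot t_{nm}}{t_{nm}},\qquad
W=\im\frac{\tr \dot t\,t^\dagger}{\tr t\,t^\dagger}.
\end{equation}
We measure positions $x$ in units of $\xi$ and write $\ell=L/\xi$. Times are
measured in units of $\gamma(N+1)$, the time of ballistic flight over one
localization length. The conventions for $\gamma$ and $\xi$ are those of
Ref.~\cite{S}.

\subsection{Random transfer matrix}

A real wave field is specified by its right-moving amplitudes
$h\in\mathbb C^N$. We regard $\mathbb C^N$ as $\mathbb R^{2N}$, with scalar
product $a\cdot b=\re a^\dagger b$, and write $J$ for multiplication by $i$. In
the isotropic model \cite{dmpk,review,BB} the transfer matrix is real and
symplectic, $M^TJM=J$. It obeys the Stratonovich equation
\begin{equation}
dM=dB\circ M+\omega JM\,dx,\qquad M(0)=1,
\label{eq:model}
\end{equation}
where $\omega$ is the detuning from the working frequency. All quantities below
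are evaluated at $\omega=0$. Backscattering acts as $dB\,h=d\Xi\,h^*$, with a
complex symmetric Gaussian matrix whose only nonzero correlator is
\begin{equation}
\langle d\Xi_{jk}\,d\Xi^*_{lm}\rangle
=(\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl})\,dx .
\end{equation}
Equivalently, $B$ is a standard Brownian motion in the space of real symmetric
matrices that anticommute with $J$, with scalar product $(B,B')=\frac12\tr BB'$.

The ensemble is invariant under unitary rotations of the modes and under
exchange of the two ends. We omit forward scattering. It can be removed by an
$x$-dependent unitary rotation that does not depend on frequency, and it has no
effect on the limiting distributions.

\subsection{Localized regime}

The matrix $M^TM$ has eigenvalues $e^{\mp2\theta_k}$, where
$T_k=1/\cosh^2\theta_k$. The eigenvectors are $\psi_k$ and $\phi_k=J\psi_k$,
with components $(\psi_k)_m=u^*_{km}$. For $\ell\to\infty$ one has
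$\theta_k/\ell\to k$ \cite{review}.

We use the multiplicative ergodic theorem in the following form \cite{ruelle}.
Almost surely each eigenvector $a_\ell$ converges, with a suitable choice of
sign, to a vector $a$. Let $\lambda_a=-k$ for $a=\psi_k$ and $\lambda_a=k$ for
$a=\phi_k$. Then
\begin{equation}
|M(x)a|=e^{\lambda_ax+o(x)},\qquad
|a_\ell\cdot b|\le e^{-|\lambda_a-\lambda_b|\ell+o(\ell)} .
\label{eq:ose}
\end{equation}
From now on $\psi_k$ and $\phi_k$ denote the limits. We need three real
subspaces,
\begin{equation}
F={\rm span}(\psi_2,\dots,\psi_N),\qquad E=F\oplus\mathbb R\psi_1,\qquad
F^\circ=E\oplus\mathbb R\phi_1 .
\end{equation}
The space $E$ contains all decaying solutions, and $F$ those that decay faster
than the dominant channel. The space $F^\circ$ consists of the vectors
orthogonal to $JF$. We also define
\begin{equation}
Q(a,b)=\int_0^\infty M(x)a\cdot M(x)b\;dx .
\end{equation}
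By Eq.~(\ref{eq:ose}) this integral converges on $E\times E$ and on
$F\times F^\circ$.

\subsection{Standard random variables}
\label{sec:rv}

Equality in distribution is written $\eqd$. The letter $g$ denotes a number,
vector, or matrix with independent standard normal entries, and $\kappa_\nu$ is
a chi-square variable with $\nu$ degrees of freedom. The letter $y$ denotes a
variable $g/\sqrt{\kappa_2}$, which has the density $\frac12(1+y^2)^{-3/2}$.
Different variables of these types in one formula are independent.

The Wishart ensemble $\wis(n,\nu)$ of positive $n\times n$ matrices has density
$\propto(\det\Omega)^{(\nu-n-1)/2}e^{-\tr\Omega/2}$. We need its block
decomposition \cite{muirhead}. Let $A$ be the upper left $j\times j$ block of
$\Omega^{-1}$, and let $\Omega'$ be the complementary diagonal block of
$\Omega$. Then the block of $\Omega^{-1}$ below $A$ equals $\Omega'^{-1/2}gA$,
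where $A$, $\Omega'$, and $g$ are independent and
\begin{equation}
A^{-1}\sim\wis(j,\nu-n+j),\qquad \Omega'\sim\wis(n-j,\nu).
\label{eq:block}
\end{equation}
The Schur complement of $A$ in $\Omega^{-1}$ is $\Omega'^{-1}$. The case $j=1$
and rotational invariance give, for a vector $g$,
\begin{equation}
\Omega^{-1/2}g\eqd g/\sqrt{\kappa_{\nu-n+1}} .
\label{eq:student}
\end{equation}

\section{Separation rule}
\label{sec:sep}

In Ref.~\cite{S} the separation rule rests on the assumption that the weaker
channels are not exponentially sensitive to frequency. Appendix \ref{app:lim}
proves this for the model (\ref{eq:model}). It also shows that the rows $u_k$ of
$u$ satisfy, in the limit $\ell\to\infty$,
\begin{equation}
\dot u_1=iQ(\psi_1,\psi_1)\,u_1
+i\sum_{k\ge2}\bigl[Q(\psi_k,\psi_1)+iQ(\psi_k,\phi_1)\bigr]u_k ,
\label{eq:udot}
\end{equation}
and that the Wigner-Smith matrix $-ir^\dagger\dot r$ has elements
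$2Q(\psi_j,\psi_k)$ in the basis of transmission channels. The numbers
$Q(\psi_k,\phi_1)$ are the part of the problem that reflection does not see.

For $N>1$ we write Eq.~(\ref{eq:udot}) as $\dot u_1=iwu_1+i\rho\bar u$, where
$\bar u$ is a complex unit vector orthogonal to $u_1$ and
\begin{equation}
w=Q(\psi_1,\psi_1),\qquad
\rho^2=\sum_{k\ge2}\bigl[Q(\psi_k,\psi_1)^2+Q(\psi_k,\phi_1)^2\bigr].
\label{eq:defw}
\end{equation}
For $N=1$ we put $\rho=0$. Primes denote the corresponding quantities of the
other end. Up to terms that vanish in probability,
\begin{equation}
\tau_{nm}=\chi_m+\chi'_n,\qquad
\chi_m=w+\rho\,\re\frac{\bar u_m}{u_{1m}},\qquad W=w+w' .
\label{eq:sep}
\end{equation}
Since $u_1$ and $\dot u_1$ converge, they can be computed from the left half of
the wave guide with vanishing error. The same holds for $v_1$, $\dot v_1$ and
the right half. The two ends are therefore independent in the limit, and they
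have the same distribution.

A unitary rotation of the modes leaves $w$ and $\rho$ unchanged and rotates the
pair $(u_1,\bar u)$. This pair is thus a uniformly distributed orthonormal pair,
independent of $(w,\rho)$. The ratio $\bar u_m/u_{1m}$ is distributed as the
ratio of two independent complex Gaussian numbers. Hence $\chi\eqd w+\rho y_0$,
or
\begin{equation}
P(\chi)=\left\langle\frac{\rho^2}{2\,[\rho^2+(\chi-w)^2]^{3/2}}\right\rangle
\qquad(N>1).
\label{eq:pchi}
\end{equation}
An average of this form, with other parameters, also describes reflection
\cite{SBB}. It remains to find the joint distribution of $w$ and $\rho$. By
Eq.~(\ref{eq:sep}) this fixes the joint distribution of all $N^2$ delay times.

\section{Transformation of the disorder}
\label{sec:dar}

We construct the wave guide from an auxiliary one, whose quantities carry a hat.
Algebraically the construction is the double-commutation form of the Darboux
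transformation \cite{GTe}. The idea that such a map can preserve the law of a
Brownian motion is due to Matsumoto and Yor \cite{MY} and to O'Connell and Yor
\cite{OY}. It was extended to the general linear group in Refs.~\cite{RV,OC}.
We need a version for the symplectic group that acts on only some of the
decaying solutions.

\subsection{Construction}

Fix $1\le j\le N$ and take three independent objects. The first is a Brownian
motion $\hat B$ with transfer matrix $\hat M$. The second is a matrix
$\Omega\sim\wis(j,2N-j+1)$. The third is a real $2N\times j$ matrix $e$ formed
from $j$ columns of a uniformly distributed unitary matrix, so that $e^Te=1$ and
$e^TJe=0$. Define
\begin{equation}
\hat\Psi=\hat Me\,\Omega,\qquad
Z=\Bigl(\Omega+\int_0^x\hat\Psi^T\hat\Psi\,dx'\Bigr)^{-1},\qquad
\Psi=\hat\Psi Z,\qquad \Pi=\hat\Psi Z\hat\Psi^T,
\label{eq:defs}
\end{equation}
and
\begin{equation}
dB=d\hat B-(\Pi+J\Pi J)\,dx .
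\label{eq:map}
\end{equation}
The central fact, proved in Appendix \ref{app:rev}, is that \emph{$B$ is again a
standard Brownian motion}. We may therefore take it as the disorder of the
physical wave guide. The same proof shows that the distribution of $\Pi(x)$ does
not depend on $x$.

Let $\hat h(x)$ be a solution in the auxiliary wave guide with
$e^TJ\hat h(0)=0$, and put
\begin{equation}
h=\hat h-\Psi c,\qquad c=\int_0^x\hat\Psi^T\hat h\,dx' .
\end{equation}
Because $\hat M$ is symplectic, $\Pi J\Psi=0$ and $\Pi J\hat h=0$ for all $x$.
Using $dZ/dx=-Z\hat\Psi^T\hat\Psi Z$ we find
\begin{equation}
d\Psi=d\hat B\circ\Psi-\Pi\Psi\,dx=dB\circ\Psi,\qquad
dh=d\hat B\circ\hat h-\Pi\hat h\,dx-dB\circ\Psi c=dB\circ h .
\end{equation}
Thus $\Psi=Me$ and $h=M\hat h(0)$ are physical solutions. Direct differentiation
also gives
\begin{equation}
\Psi^T\Psi=-\frac{dZ}{dx},\qquad \Psi^Th=\frac{d(Zc)}{dx},\qquad
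|h|^2=|\hat h|^2-\frac{d(c^TZc)}{dx}.
\label{eq:ids}
\end{equation}

\subsection{The decaying solutions}
\label{sec:decay}

Since $e$ is independent of $\hat B$, its span almost surely meets the space of
the $2N-j$ auxiliary solutions with the lowest exponents only in zero. The
singular values of $\hat\Psi$ then grow with the exponents $N-j+1,\dots,N$.
Therefore
\begin{equation}
\|Z\|\le e^{-2(N-j+1)x+o(x)},\qquad
\int_0^\infty\Psi^T\Psi\,dx=Z(0)=\Omega^{-1}.
\label{eq:Z}
\end{equation}
Let $D=\hat\Psi^T\hat\Psi$ and $K=D^{1/2}ZD^{1/2}$. Then
\begin{equation}
\Psi^T\Psi=D^{-1/2}K^2D^{-1/2}.
\label{eq:K}
\end{equation}
The eigenvalues of $K$ are the nonzero eigenvalues of $\Pi$, whose distribution
does not depend on $x$. Hence $\det\Psi^T\Psi$ has the same exponential rate as
$1/\det D$. This is the fastest possible decay of a $j$-dimensional volume, and
only one subspace attains it.

We conclude that $e$ is an orthonormal basis of
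${\rm span}(\psi_{N-j+1},\dots,\psi_N)$. In this basis $Q$ equals $\Omega^{-1}$,
which is independent of the auxiliary wave guide.

\section{Multi-channel wave guide}
\label{sec:multi}

\subsection{Dominant channel and reflection delay times}
\label{sec:refl}

We first take $j=N$. Then $e$ spans $E$ and $Q|_E=\Omega^{-1}$ with
$\Omega\sim\wis(N,N+1)$. This is the Laguerre ensemble of Ref.~\cite{BB}.

To locate $\psi_1$, let $\nn\in\mathbb R^N$ span the line on which
$e\nn\in\hat F^\circ$. Then $|\hat Me\nn|=e^{x+o(x)}$. The direction of $\nn$ is
independent of $\Omega$. It is isotropic, because the law of $e$ is invariant
under right multiplication by orthogonal matrices. For $a\in\mathbb R^N$,
Eq.~(\ref{eq:K}) and the Cauchy-Schwarz inequality give
\begin{equation}
\|K^{-1}\|^2\,|\Psi a|^2\ge a\cdot D^{-1}a
\ge\frac{(a\cdot\Omega^{-1}\nn)^2}{|\hat Me\nn|^2}.
\end{equation}
If $ea\in F$, then $|\Psi a|^2\le e^{-4x+o(x)}$, which forces
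$a\cdot\Omega^{-1}\nn=0$. So in the basis $e$,
\begin{equation}
Q|_E=\Omega^{-1},\qquad\psi_1\propto\Omega^{-1}\nn .
\label{eq:joint}
\end{equation}
By unitary invariance the same joint law holds conditionally on $E$, in any
orthonormal basis that depends only on $E$.

Let $\tilde o_i$ be the overlap of the dominant transmission channel with the
Wigner-Smith eigenvector of delay time $\tilde\tau_i$, where
$\tilde\tau_1>\dots>\tilde\tau_N$. Equation (\ref{eq:joint}) says that, for
given delay times,
\begin{equation}
(\tilde o_i^{\,2})_{i=1}^N\eqd
\left(\frac{\tilde\tau_i^2g_i^2}{\sum_k\tilde\tau_k^2g_k^2}\right)_{i=1}^N .
\label{eq:overlap}
\end{equation}
The weights $\tilde\tau_i^2$ explain the strong correlation observed in
Ref.~\cite{S}. For $N=2$ the average over $g$ gives
$\tilde\tau_1/(\tilde\tau_1+\tilde\tau_2)=(1+\delta)/2$. In the Laguerre
ensemble $\delta$ has density $2\delta$ on $(0,1)$, so that
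$\langle\tilde o_1^{\,2}\rangle=5/6$.

We will need a second form of Eq.~(\ref{eq:joint}). Choose the length of $\nn$
so that it is a standard Gaussian vector, and put $\Omega_+=\Omega+\nn\nn^T$.
The joint density is $\propto e^{-\tr\Omega_+/2}$ on the domain $\Omega>0$.
Hence $\Omega_+\sim\wis(N,N+2)$, and $o=\Omega_+^{-1/2}\nn$ is independent of
$\Omega_+$ and uniform in the unit ball. Such a vector satisfies
$o/\sqrt{1-|o|^2}\eqd g/\sqrt{\kappa_2}$. Inversion of $\Omega_+-\nn\nn^T$ now
gives
\begin{equation}
Q|_E=\Omega_+^{-1}+pp^T,\qquad
\psi_1\propto p=\Omega_+^{-1/2}g/\sqrt{\kappa_2}.
\end{equation}
Split off the first coordinate, $p=(p_1,p_\perp)$, and use Eq.~(\ref{eq:block})
with a block triangular square root of $\Omega_+^{-1}$. Then
\begin{equation}
(\Omega_+^{-1})_{11}=\frac1{\kappa_3},\qquad
p_1^2=\frac{\kappa_1}{\kappa_2\kappa_3},\qquad
\frac{p_\perp}{p_1}=\Omega'^{-1/2}\bigl(g+\sqrt{\kappa_3/\kappa_1}\,g'\bigr),
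\end{equation}
where $\Omega'\sim\wis(N-1,N+2)$. With Eq.~(\ref{eq:student}) we obtain the
joint law
\begin{equation}
\Bigl((Q|_E)_{11},\ \frac{p_\perp}{p_1}\Bigr)\eqd(q_0,\ \sigma g),\qquad
q_0=\frac{1+\kappa_1/\kappa_2}{\kappa_3},\qquad
\sigma^2=\frac{1+\kappa_3/\kappa_1}{\kappa_4}.
\label{eq:q0}
\end{equation}
The same $\kappa_1$ and $\kappa_3$ enter $q_0$ and $\sigma$. Taken separately,
$q_0\eqd1/\kappa_2$ and $\sigma^2\eqd1/\kappa_1$, by the usual relation between
beta and chi-square variables.

\subsection{Distribution of the single-mode delay time}
\label{sec:dist}

Now let $N>1$ and take $j=N-1$. Then $e$ spans $F$, which we identify with
$\mathbb R^{N-1}$. The matrix $H=Q|_F$ is independent of the auxiliary wave
guide, and $H^{-1}\sim\wis(N-1,N+2)$.

Define $z_1,z_2\in F$ by requiring that $\psi_1-z_1$ and $\phi_1-z_2$ be
orthogonal to $F$ with respect to $Q$. With $q=Q(\psi_1-z_1,\psi_1-z_1)$,
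Eq.~(\ref{eq:defw}) becomes
\begin{equation}
w=q+z_1\cdot Hz_1,\qquad \rho^2=|Hz_1|^2+|Hz_2|^2 .
\label{eq:wrho}
\end{equation}

We claim that $q$, $z_1$, and $z_2$ are determined by $e$ and $\hat B$ alone.
Take $\hat h(0)\in F^\circ\cap\hat F^\circ$. Equations (\ref{eq:ids}) and
(\ref{eq:Z}) give
\begin{equation}
|Zc|^2\le\|Z\|\,c^TZc\le\|Z\|\int_0^x|\hat h|^2dx'\le e^{-2x+o(x)} .
\end{equation}
So $\int_0^\infty\Psi^Th\,dx=0$, and $\hat h(0)$ is $Q$-orthogonal to $F$. The
space $F^\circ\cap\hat F^\circ$ has dimension at least two. It is therefore the
plane spanned by $\psi_1-z_1$ and $\phi_1-z_2$.

If in addition $\hat h(0)\in\hat E$, then $c^TZc\to0$. To see this, split the
integral $c$ at a fixed point $x_0$. The part from $x'<x_0$ drops out because
$Z\to0$. The part from $x'>x_0$ contributes at most
$\int_{x_0}^\infty|\hat h|^2dx'$ by Bessel's inequality, and this is arbitrarily
small. By Eq.~(\ref{eq:ids}), $h$ and $\hat h$ then have the same finite square
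integral, so $h(0)\in E$. We have shown that
\begin{equation}
\hat E\cap F^\circ=\mathbb R(\psi_1-z_1),\qquad
\phi_1-z_2\in\hat F^\circ,\qquad
q=\hat Q(\psi_1-z_1,\psi_1-z_1).
\label{eq:geom}
\end{equation}
Since $\psi_1$ is a unit vector orthogonal to $F$, this proves the claim, up to
an irrelevant common sign of $z_1$ and $z_2$. In particular $(q,z_1,z_2)$ is
independent of $H$. Moreover, Eq.~(\ref{eq:geom}) involves only $\hat E$,
$\hat F$, and $\hat Q|_{\hat E}$, whose joint law we found in Section
\ref{sec:refl}.

To evaluate Eq.~(\ref{eq:geom}) we use unitary invariance to fix $F$ as the real
span of modes $2,\dots,N$. Then $F^\circ$ consists of the vectors whose
components $2,\dots,N$ are real. The uniformly distributed space $\hat E$ can be
written as $\{Xa+ia:a\in\mathbb R^N\}$, where the real symmetric matrix $X$ has
density $\propto\det(1+X^2)^{-(N+1)/2}$ \cite{hua}.

The line $\hat E\cap F^\circ$ corresponds to $a=(1,0,\dots,0)$, so
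$\psi_1\propto(X_{11}+i,0,\dots,0)$. A change of the phase of mode 1 rotates
$\psi_1$ and leaves $(q,z_1,z_2)$ unchanged. We may therefore condition on
$X_{11}=0$. By Appendix \ref{app:cauchy} we then have
\begin{equation}
X=\begin{pmatrix}0&\zeta^T\\ \zeta&G^{1/2}X_1G^{1/2}\end{pmatrix},\qquad
G=1+\zeta\zeta^T .
\end{equation}
Here $\zeta\eqd g/\sqrt{\kappa_3}$, and $X_1$ is independent of $\zeta$, with
density $\propto\det(1+X_1^2)^{-(N+1)/2}$.

Now $\psi_1=(i,0)$, $z_1=-\zeta$, and $\phi_1-z_2=-(1,z_2)$. The last vector is
orthogonal to $J\hat F$. This means that $(1,z_2)\cdot a=0$ whenever
$Xa+ia\in\hat F$. The squared length of $Xa+ia$ is $a\cdot(1+X^2)a$, and
\begin{equation}
1+X^2=\Lambda\Lambda^T,\qquad
\Lambda=\begin{pmatrix}\sqrt{1+|\zeta|^2}&0\\
G^{1/2}X_1\zeta&G^{1/2}(1+X_1^2)^{1/2}\end{pmatrix}.
\end{equation}
So $\Lambda^Ta$ are orthonormal coordinates on $\hat E$, with first axis along
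$\psi_1-z_1$. In these coordinates $\hat F$ has the normal vector $p$ of Section
\ref{sec:refl}, and hence $(1,z_2)\propto\Lambda p$. We insert Eq.~(\ref{eq:q0})
and use that $X_1\eqd-X_1$. For fixed $X_1$ we also have
$(1+X_1^2)^{1/2}g\eqd X_1g_1+g_2$. This gives
\begin{equation}
q=(1+|z_1|^2)\,q_0,\qquad
z_2=\frac{G^{1/2}\bigl[X_1(z_1+\sigma g_1)+\sigma g_2\bigr]}{\sqrt{1+|z_1|^2}} .
\label{eq:z2}
\end{equation}
The matrix $X_1$ acts on a single vector that is independent of it, and the law
of the result is given by Eq.~(\ref{eq:column}).

We arrive at our main result. Let $g_0,\dots,g_3$ be Gaussian vectors in
$\mathbb R^{N-1}$. Let these vectors, the numbers
$\kappa_1,\kappa_2,\kappa_3,\kappa_3',\kappa_4,\kappa_5,y$, and the matrix
$H^{-1}\sim\wis(N-1,N+2)$ all be independent. Then $(w,\rho)$ is distributed
according to Eq.~(\ref{eq:wrho}), with
\begin{subequations}
\label{eq:main}
\begin{gather}
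z_1=\frac{g_0}{\sqrt{\kappa_3'}},\qquad
q=(1+|z_1|^2)\,\frac{1+\kappa_1/\kappa_2}{\kappa_3},\qquad
\sigma^2=\frac{1+\kappa_3/\kappa_1}{\kappa_4},\qquad f=z_1+\sigma g_1,\\
z_2=\left(\frac{1+z_1z_1^T}{1+|z_1|^2}\right)^{1/2}
\left[\,yf+|f|\sqrt{\frac{1+y^2}{\kappa_5}}\;g_3^\perp+\sigma g_2\right].
\end{gather}
\end{subequations}
Here $g_3^\perp$ is the part of $g_3$ orthogonal to $f$, which vanishes for
$N=2$. The density $P(\chi)$ is the average (\ref{eq:pchi}) over these
variables, and $P(\tau)$ is the convolution of $P(\chi)$ with itself. There is
no free parameter.

\subsection{Large positive and negative delay times}

The tails of the distribution come from large $q_0$ and from large $\sigma$. By
Eqs.~(\ref{eq:wrho}) and (\ref{eq:z2}),
\begin{equation}
\chi=(1+|z_1|^2)\,q_0+y_0|H\bar z|\,\sigma+R,\qquad
\bar z=\frac{G^{1/2}(X_1g_1+g_2)}{\sqrt{1+|z_1|^2}} .
\label{eq:split}
\end{equation}
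The remainder obeys
$|R|\le z_1\cdot Hz_1+|y_0|\,\|H\|\,(|z_1|+|X_1z_1|)$. By
Eqs.~(\ref{eq:block}) and (\ref{eq:column}) it has a finite moment of order
$5/4$, and so do the coefficients of $q_0$ and $\sigma$. These coefficients are
independent of $(q_0,\sigma)$.

Equation (\ref{eq:q0}) shows that $q_0\sigma$ has a finite moment of order
$3/5$. The same then holds for the product of the first two terms in
Eq.~(\ref{eq:split}). Both terms are therefore of size $s$ or larger only with
probability $O(s^{-6/5})$, and their tails add.

We use Breiman's lemma \cite{breiman}: if $\pr(A>s)\simeq C/s$, and $A'\ge0$ is
independent of $A$ and has a finite moment of order greater than one, then
$\pr(AA'>s)\simeq C\langle A'\rangle/s$. Here $\pr(q_0>s)\simeq1/(2s)$ and
$\langle1+|z_1|^2\rangle=N$. The first term thus contributes $N/(2s)$, to the
positive tail only. Next, $\pr(\sigma>s)\simeq\sqrt{2/\pi}/s$ and
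$\langle\max(y_0,0)\rangle=1/2$. The second term contributes
$\langle|H\bar z|\rangle/(\sqrt{2\pi}\,s)$ to each tail.

The matrix $H$ and the vector $X_1g_1+g_2$ are isotropic, so $|H\bar z|$ is a
product of three independent factors,
\begin{equation}
|H\bar z|\eqd\frac{\sqrt{1+\kappa_{N-2}/\kappa_5}}{\kappa_4}\times
\frac1{\sqrt{1+\kappa'_{N-2}/\kappa'_4}}\times
\sqrt{\kappa_{N-1}(1+y^2)(1+\kappa''_{N-2}/\kappa''_5)},
\end{equation}
with $\kappa_0=0$. The first factor is the length of a column of $H$, from
Eqs.~(\ref{eq:block}) and (\ref{eq:student}). The second is
$[G_{11}/(1+|z_1|^2)]^{1/2}$. The third is $|(1+X_1^2)^{1/2}g|$, from
Eq.~(\ref{eq:column}). Beta integrals give
\begin{equation}
\bigl\langle(1+\kappa_{N-2}/\kappa_5)^{1/2}\bigr\rangle
=\bigl\langle(1+\kappa_{N-2}/\kappa_4)^{-1/2}\bigr\rangle^{-1}
=\frac{\Gamma(\frac{N+3}2)}{\Gamma(\frac52)\Gamma(\frac{N+2}2)} .
\end{equation}
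Furthermore $\langle1/\kappa_4\rangle=1/2$, $\langle\sqrt{1+y^2}\rangle=\pi/2$,
and $\langle\sqrt{\kappa_{N-1}}\rangle=\sqrt2\,\Gamma(\frac N2)/\Gamma(\frac{N-1}2)$.
Together these give $\langle|H\bar z|\rangle=\sqrt{2\pi}\,(N^2-1)/(6N)$. Hence
\begin{equation}
\pr(\pm\chi>s)\simeq\frac{C_\pm}{s},\qquad
C_-=\frac{N^2-1}{6N},\qquad C_+=\frac N2+C_-=\frac{4N^2-1}{6N}.
\label{eq:tails}
\end{equation}
Adding the two independent ends and restoring units yields
Eq.~(\ref{eq:tautails}).

In physical units $C_+-C_-=Y$, and the heuristic density (\ref{eq:heur})
reproduces this difference. It does not reproduce the ratio. The exact value of
$C_-/C_+$ rises from $1/5$ at $N=2$ to $1/4$ for $N\to\infty$, whereas
Eq.~(\ref{eq:heur}) gives $e^{-\pi}\approx0.043$. Since the ratio depends on
$N$, the collapse of the distributions under rescaling seen in Ref.~\cite{S} is
not exact.

\subsection{Weighted delay time}

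The weighted delay time $W=w+w'$ is the delay time of the dominant transmission
channel. From Eqs.~(\ref{eq:wrho}) and (\ref{eq:main}),
\begin{equation}
w\eqd\frac{1+|z_1|^2}{\kappa_2}+\frac{|z_1|^2}{\kappa_4}.
\end{equation}
The variable $\beta=1/(1+|z_1|^2)$ has density
$\propto\beta^{1/2}(1-\beta)^{(N-3)/2}$. Write $\kappa_2=b\kappa_6$ and
$\kappa_4=(1-b)\kappa_6$, where $b$ is independent of $\kappa_6$ and has density
$2(1-b)$ on $(0,1)$. Then
\begin{equation}
w=\frac1{\kappa_6\,\eta},\qquad\eta=\frac{\beta b(1-b)}{1-\beta b}.
\end{equation}

For $0<\epsilon<1$, the condition $\eta>\epsilon$ reads
$b(1+\epsilon-b)>\epsilon/\beta$. It requires
$\beta>\beta_0=4\epsilon/(1+\epsilon)^2$. It then confines $b$ to an interval
inside $(0,1)$ with center $(1+\epsilon)/2$ and length
$(1+\epsilon)\sqrt{1-\beta_0/\beta}$. The probability of this interval is
$1-\epsilon$ times its length. The average of $\sqrt{1-\beta_0/\beta}$ over
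$\beta>\beta_0$ is a beta integral and equals $(1-\beta_0)^{N/2}$. Therefore
\begin{equation}
\pr(\eta>\epsilon)=\frac{(1-\epsilon)^{N+1}}{(1+\epsilon)^{N-1}} .
\label{eq:eta}
\end{equation}
We set $\epsilon=1/(\kappa_6s)$ and integrate over $\kappa_6=(1+2a)/s$. This
gives
\begin{equation}
\pr(w<s)=\frac{e^{-1/2s}}{2s^3}\int_0^\infty
\frac{a^{N+1}e^{-a/s}}{(1+a)^{N-1}}\,da
=\frac{(N+1)!}{2s^3}\,e^{-1/2s}\,U\!\left(N+2,4,\frac1s\right),
\label{eq:cdf}
\end{equation}
where $U$ is Tricomi's confluent hypergeometric function.

At $N=1$ the right-hand side reduces to $e^{-1/2s}$, the known single-channel
law \cite{texier,S}. For every $N$ the tail is $\pr(w>s)\simeq N/(2s)$. This is
also the tail of the upper bound $\tilde\tau_1/2$, for which
$\pr(\tilde\tau_1/2<s)=e^{-N/2s}$ \cite{edelman,S}. The agreement of the two
tails found numerically in Ref.~\cite{S} is thus asymptotically exact, although
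the two distributions differ for $N>1$.

\subsection{Many modes}

For $N\to\infty$, Eq.~(\ref{eq:eta}) gives
$\pr(N\eta>\epsilon)\to e^{-2\epsilon}$. The scaled time $\bar w=w/N$, which is
measured in units of $\gamma N(N+1)$, therefore has the limit
\begin{equation}
\bar w\eqd\frac4{\kappa_2\kappa_6},\qquad
P(\bar w)=\frac1{\bar w^3}\,K_2\!\left(\frac2{\sqrt{\bar w}}\right),
\end{equation}
where $K_2$ is a modified Bessel function.

The single-mode delay time has a limit on the same scale. The vectors
$g_i/\sqrt N$ in Eq.~(\ref{eq:main}) become orthonormal. In an orthonormal basis
of the plane that they span, $z_1/\sqrt N$ and $z_2/\sqrt N$ tend to
\begin{equation}
\bar z_1=\frac{1}{\sqrt{\kappa_3'}}\begin{pmatrix}1\\0\end{pmatrix},\qquad
\bar z_2=y\bar z_1+\sqrt{\frac{1+y^2}{\kappa_5}}
\begin{pmatrix}\sigma g\\ \sqrt{1+\sigma^2\kappa_3'}\end{pmatrix}.
\end{equation}
By Eq.~(\ref{eq:block}), the block $A$ of $H$ in this plane obeys
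$A^{-1}\sim\wis(2,5)$, and the block below it is $\Omega'^{-1/2}gA$. A second
use of Eq.~(\ref{eq:block}) shows that $g^T\Omega'^{-1}g/N$ tends in
distribution to $V^{-1}$, with an independent $V\sim\wis(2,7)$. With $q_0$ and
$\sigma$ from Eq.~(\ref{eq:q0}) we obtain, in distribution,
\begin{equation}
\frac\chi N\to\frac{q_0}{\kappa_3'}+\bar z_1\cdot A\bar z_1
+y_0\Bigl(\sum_{i=1,2}\bar z_i\cdot AV^{-1}A\bar z_i\Bigr)^{1/2}.
\end{equation}

\section{Concluding remarks}

We have obtained the limiting distribution of the transmission delay times of
localized waves for every number of modes. Transforming all $N$ decaying
solutions locates the dominant transmission channel relative to the Wigner-Smith
matrix. Transforming only the $N-1$ fastest ones converts the frequency
derivative of that channel into a geometric property of an auxiliary wave guide,
to which the first result applies.

The tails (\ref{eq:tails}), the overlaps (\ref{eq:overlap}), and the
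distribution (\ref{eq:cdf}) are in closed form. The full density $P(\chi)$ is an
explicit finite-dimensional average, which we have not reduced to named
functions. All results are exact for the isotropic model (\ref{eq:model}), in
which the modes share one velocity. The limit $L/\xi\to\infty$ is taken first,
so the cutoff of the tails at finite length is not described. We have not made a
new comparison with simulations or experiment. The ratio $(N^2-1)/(4N^2-1)$
would be suited to such a test, since it does not involve the scattering time.

\appendix

\section{The limit of a long wave guide}
\label{app:lim}

Let $Q_\ell=\int_0^\ell M^TM\,dx$. Equation (\ref{eq:model}) and $M^{-1}J=JM^T$
give $\dot M=MJQ_\ell$. Let $m_a=e^{2\lambda_a\ell+o(\ell)}$ be the eigenvalue
of $M^TM$ with eigenvector $a_\ell$. First-order perturbation theory gives, for
$b\ne a$,
\begin{equation}
b_\ell\cdot\dot a_\ell=
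\frac{m_aQ_\ell(Ja_\ell,b_\ell)+m_bQ_\ell(Jb_\ell,a_\ell)}{m_b-m_a},\qquad
\frac{\dot m_a}{m_a}=-2Q_\ell(Ja_\ell,a_\ell).
\label{eq:pert}
\end{equation}

To estimate $Q_\ell(a_\ell,b_\ell)$, expand both vectors in the limiting basis.
By Eq.~(\ref{eq:ose}), the term with basis vectors $c$ and $d$ has an
exponential rate of at most
\begin{equation}
\max(\lambda_c+\lambda_d,0)-|\lambda_a-\lambda_c|-|\lambda_b-\lambda_d| .
\end{equation}
This never exceeds $\max(\lambda_a+\lambda_b,0)$. If $\lambda_a+\lambda_b<0$, it
is negative for every term except $(c,d)=(a,b)$, and then
$Q_\ell(a_\ell,b_\ell)\to Q(a,b)$.

Note that $\lambda_{Ja}=-\lambda_a$. For $\lambda_b>\lambda_a$, the term with
$m_a$ in the first formula of Eq.~(\ref{eq:pert}) is therefore at most
$e^{-(\lambda_b-\lambda_a)\ell+o(\ell)}$, and the opposite case is analogous.
Hence
\begin{equation}
b_\ell\cdot\dot a_\ell\to
\begin{cases}Q(Jb,a),&\lambda_b>\lambda_a,\\ -Q(Ja,b),&\lambda_b<\lambda_a,
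\end{cases}
\qquad |\dot T_k/T_k|\le e^{o(\ell)} .
\end{equation}
In particular $\phi_k\cdot\dot\psi_j\to-Q(\psi_k,\psi_j)$, and
$\psi_k\cdot\dot\psi_1\to-Q(\phi_1,\psi_k)$ for $k\ge2$. Complex conjugation
gives Eq.~(\ref{eq:udot}). The first relation also gives the Wigner-Smith matrix
of $r=u^Tu$.

All rows of $\dot u$ converge. By the symmetry between the two ends, those of
$\dot v$ stay bounded in probability. In
$t_{nm}=\sum_k\sqrt{T_k}\,v_{kn}u_{km}$, the terms with $k\ge2$ and their
frequency derivatives are thus exponentially small compared with $\sqrt{T_1}$.
The numbers $u_{1m}$ and $v_{1n}$ are components of uniformly distributed unit
vectors, so their inverses are bounded in probability. This proves
Eq.~(\ref{eq:sep}).

\section{Invariance of the disorder ensemble}
\label{app:rev}

We show that $B$ in Eq.~(\ref{eq:map}) is a standard Brownian motion. As in the
scalar Burke theorem \cite{OY}, the reason is reversibility.

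Consider the measure $\delta(\Phi^TJ\Phi)\,d\Phi$ on real $2N\times j$ matrices
of rank $j$. It is invariant under left multiplication by symplectic matrices.
Its image $\mu$ under $\Phi\mapsto\Pi=\Phi\Phi^T$ is therefore invariant under
$\Pi\mapsto M\Pi M^T$. Write $\Phi=e\,\Omega^{1/2}$ with $\Omega=\Phi^T\Phi$.
Unitary invariance makes $e$ uniform. Right multiplication of $\Phi$ by a matrix
$A$ scales the measure by $|\det A|^{2N-(j-1)}$. This fixes the measure of
$\Omega$ as $(\det\Omega)^{(\nu-j-1)/2}d\Omega$ with $\nu=2N-j+1$. Consequently
the initial value $\Pi(0)=e\,\Omega e^T$ in Eq.~(\ref{eq:defs}) has a law
proportional to $e^{-\tr\Pi/2}\mu(d\Pi)$.

Put $b=-\frac12(\Pi+J\Pi J)$, which is symmetric and anticommutes with $J$, and
let $\bar B=\frac12(B+\hat B)$. Then
\begin{equation}
d\hat B=d\bar B-b\,dx,\qquad dB=d\bar B+b\,dx .
\label{eq:bars}
\end{equation}
Since $\Pi J\Pi=0$, we have $b\Pi+\Pi b=-\Pi^2$. Equation (\ref{eq:defs}) then
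gives
\begin{equation}
d\Pi=d\hat B\circ\Pi+\Pi\circ d\hat B-\Pi^2dx
=d\bar B\circ\Pi+\Pi\circ d\bar B .
\end{equation}
Thus $\Pi(x)=\bar M\Pi(0)\bar M^T$, where $\bar M$ is the transfer matrix
generated by $\bar B$.

By Girsanov's theorem \cite{LS}, the pair $(\Pi(0),\bar B)$ on the interval
$[0,\ell]$ has a density with respect to the product of $\mu$ and Wiener
measure. This density is proportional to
\begin{equation}
\exp\Bigl[-\tfrac12\tr\Pi(0)+\int_0^\ell(b,d\bar B)
-\tfrac12\int_0^\ell(b,b)\,dx\Bigr].
\end{equation}
The theorem applies because $\Pi$ is continuous on $[0,\ell]$, so that the last
integral is finite under both measures. Now
$d\tr\Pi=2\tr(\Pi\circ d\bar B)=-4(b,\circ\,d\bar B)$. The It\^o and
Stratonovich integrals differ by the integral of a function of $\Pi$. The
density therefore has the form
\begin{equation}
\exp\Bigl[-\tfrac14\tr\Pi(0)-\tfrac14\tr\Pi(\ell)
-\int_0^\ell{\cal U}(\Pi(x))\,dx\Bigr]
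\label{eq:weight}
\end{equation}
for some function $\cal U$.

Consider the reversal that replaces $\Pi(0)$ by $\Pi(\ell)$ and $\bar B(x)$ by
$\bar B(\ell-x)-\bar B(\ell)$. It preserves the product of $\mu$ and Wiener
measure, because $\mu$ is invariant under $\bar M(\ell)$. It maps the path
$\Pi(x)$ to $\Pi(\ell-x)$, so it also preserves the weight (\ref{eq:weight}).
Hence it is a symmetry of the ensemble, and in particular $\Pi(\ell)\eqd\Pi(0)$.

By Eq.~(\ref{eq:bars}) the reversal maps $\hat B(x)$ to $B(\ell-x)-B(\ell)$. The
latter is therefore a standard Brownian motion on $[0,\ell]$, and so is $B$.
Since $\ell$ is arbitrary, the proof is complete.

\section{Decomposition of the matrix $X$}
\label{app:cauchy}

We use Hua's recursion \cite{hua}. Let the real symmetric $n\times n$ matrix $X$
have density $\propto\det(1+X^2)^{-(N+1)/2}$, and write
\begin{equation}
X=\begin{pmatrix}a&\sqrt{1+a^2}\,\zeta^T\\
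\sqrt{1+a^2}\,\zeta&\ a\zeta\zeta^T+G^{1/2}X_1G^{1/2}\end{pmatrix},\qquad
G=1+\zeta\zeta^T .
\end{equation}
The Schur complement of $a+i$ in $X+i$ is $G^{1/2}(X_1+i)G^{1/2}$. Hence
\begin{equation}
\det(1+X^2)=(1+a^2)(1+|\zeta|^2)^2\det(1+X_1^2).
\end{equation}
The Jacobian is $(1+a^2)^{(n-1)/2}(1+|\zeta|^2)^{n/2}$. So $a$, $\zeta$, and
$X_1$ are independent, with densities proportional to
\begin{equation}
(1+a^2)^{-(N-n+2)/2},\qquad(1+|\zeta|^2)^{-(N+1-n/2)},\qquad
\det(1+X_1^2)^{-(N+1)/2}.
\end{equation}

In $d$ dimensions the vector $g/\sqrt{\kappa_\nu}$ has density
$\propto(1+|\zeta|^2)^{-(\nu+d)/2}$. For $n=N$ we thus find
$\zeta\eqd g/\sqrt{\kappa_3}$, as used in Section \ref{sec:dist}. For $n=N-1$ we
find $a\eqd y$ and $\zeta\eqd g/\sqrt{\kappa_5}$, which gives the first column
of the matrix $X_1$ of that section. By rotational invariance, for any fixed
vector $f$,
\begin{equation}
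X_1f\eqd yf+|f|\sqrt{(1+y^2)/\kappa_5}\;g^\perp,
\label{eq:column}
\end{equation}
where $g^\perp$ is the part of $g$ orthogonal to $f$.

\end{document}
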